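\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\def\pf{\noindent {\bf Proof~~}}
\def\endpf{\hfill\rule{2mm}{2mm}\par\bigskip}

\title{Longest circuits have chords in almost $K_{3,3}$-minor free graphs
and in $200$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomassen's chord conjecture asserts that no longest circuit of a
$3$-connected graph is chordless. We show that it holds when the deletion
of one vertex destroys all $K_{3,3}$ minors, in particular for apex graphs.
For these graphs, $2$-connectedness and minimum degree three are enough.
We also show that the conjecture holds for all $200$-connected graphs.
\end{abstract}

Graphs are finite and simple, and a circuit is a cycle. The following
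problem was raised by Thomassen in 1976 (see~\cite{Tho97,DZ26}):

\begin{conjecture}[Thomassen]\label{conj}
In a $3$-connected graph, no circuit of maximum length is chordless.
\end{conjecture}

It is known for cubic graphs~\cite{Tho97} and, under stronger degree or
connectivity hypotheses, for graphs on the plane and some other
surfaces~\cite{Zha87,LZ03,LZ03bis,KNZ07}. Birmel\'e~\cite{Bir08} treated
the $3$-connected graphs with no $K_{3,3}$ minor (we comment on his
argument at the end). When the minimum degree is at least four,
{\em some} longest circuit has a chord~\cite{Tho18}. Harvey~\cite{Har17}
settled the graphs on $n$ vertices whose minimum degree exceeds a suitable
multiple of $\sqrt n$. He also conjectured that $3$-connectedness can be
weakened to $2$-connectedness and minimum degree three.

\medskip

Our first result weakens both hypotheses of Birmel\'e's theorem and
strengthens its conclusion.

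\begin{theorem}\label{main}
Let $G$ be a $2$-connected graph with a vertex $w$ such that $G-w$ has no
$K_{3,3}$ minor. Then every longest circuit $C$ of $G$ contains a vertex
all of whose neighbours lie on $C$.
\end{theorem}

A graph is {\em apex} if the deletion of some vertex makes it planar.
Harvey's conjecture, and hence Thomassen's, follows for two classical
families:

\begin{corollary}
Let $G$ be $2$-connected with minimum degree at least three. If $G$ is apex
or has no $K_{3,3}$ minor, then every longest circuit of $G$ has a chord.
\end{corollary}

Theorem~\ref{main} becomes false if two vertices may be deleted. Du and
Zhan~\cite{DZ26} give a $2$-connected graph of order $62$ with a longest
$(x,y)$-path of order $37$, each vertex of which has a neighbour off the
path. Deleting $x$ and $y$ makes their graph planar. If two copies are
glued along $x$ and $y$, the two paths form a longest circuit, and each of
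its vertices has a neighbour off it.

\medskip

Our second result needs no excluded minor. To our knowledge, no constant
connectivity was previously known to force a chord.

\begin{theorem}\label{conn}
Every longest circuit $C$ of a $200$-connected graph contains a vertex with
at most $160$ neighbours outside $C$. In particular, $C$ has a chord.
\end{theorem}

We do not settle Conjecture~\ref{conj} in general. The remaining obstacle
is described after the proofs.

\medskip

We orient $C$ and write $v^-$ and $v^+$ for the predecessor and the
successor of $v$. As in~\cite{Bir08}, $H_1,\ldots,H_r$ are the components
of $G-V(C)$, and $N(i)$ is the set of vertices of $C$ with a neighbour in
$H_i$. When $C$ is longest, no $N(i)$ contains two consecutive vertices.

For a finite set $\Omega$, let $\Lambda(\Omega)$ be the commutative algebra
over $\mathbb F_2$ with generators $x_\omega$, $\omega\in\Omega$, and
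relations $x_\omega^2=0$. We write $x^S=\prod_{\omega\in S}x_\omega$.

\bigskip

\noindent {\bf Proof of Theorem~\ref{main} :}

We begin with a parity principle due to Edmonds~\cite{Edm09}. A family of
$k$-sets, $k\geq1$, is {\em even} if every $(k-1)$-set lies in an even
number of its members.

\begin{lemma}\label{rooms}
Let $\mathcal R_1,\ldots,\mathcal R_n$ be even families of subsets of
$\Omega\neq\emptyset$. The number of ways to partition $\Omega$ by taking
one member from each family is even.
\end{lemma}

\pf
We may assume that there is such a partition. In characteristic two,
$\partial=\sum_\omega\partial/\partial x_\omega$ is a derivation of
$\Lambda(\Omega)$. It annihilates each $\sum_{R\in\mathcal R_i}x^R$, and
hence their product. This product is $x^\Omega$ times the number of
partitions, and $\partial x^\Omega\neq0$.
\endpf

Li, Yu and Zhou~\cite[Theorem 1.5]{LYZ26} recently proved that a planar
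graph of order at least three with a unique Hamilton $(a,b)$-path has a
vertex of degree two other than $a$ and $b$. The next lemma is a modest
extension of their theorem, and the idea of attaching a set of incident
faces to each vertex is theirs. We give a full proof because we need the
last vertex of the path to vary.

\begin{lemma}\label{path}
Let $F$ be a graph with no $K_{3,3}$ minor, and let $P_0$ be a Hamilton
path of $F$ from $a$ to $b$, where $b$ has degree at least two. Then $F$
has another Hamilton path starting at $a$, which ends at $b$ or at a vertex
of degree two.
\end{lemma}

\pf
Delete edges outside $P_0$ for as long as $b$ keeps degree at least two and
no new inner vertex of $P_0$ gets degree two. Afterwards, every edge
outside $P_0$ has an end which is either an inner vertex of degree three,
or $b$ with degree two.

We claim that $F$ is now planar. If not, Kuratowski's theorem gives a
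subdivision of $K_5$, with branch set $X=\{x_1,\ldots,x_5\}$. No component
of $F-X$ contains inner vertices of two of its ten paths. Otherwise, after
contractions and renaming, an inner vertex $u$ of the path from $x_1$ to
$x_2$ would be adjacent to $x_3$, and the sets $\{x_1,x_2,x_3\}$ and
$\{u,x_4,x_5\}$ would give a $K_{3,3}$ minor. Moreover, every edge inside
$X$ lies on $P_0$, as its ends have degree at least four. Each of the ten
paths therefore accounts for a different one of the at most six stretches
into which $X$ cuts $P_0$, which is absurd.

Attach a new vertex $a_0$ of degree one to $a$, extend $P_0$ to start at
$a_0$, and draw $F$ in the plane with $a_0$ on the outer face. Let $\Omega$
be the set of angles at the vertices other than $a_0$. Each side of an edge
lies in a face and {\em covers} two angles of that face, one at each end of
the edge. For a bounded face, the pairs covered by its sides form an even
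family.

The edges outside $P_0$ form a spanning tree of the dual graph. Let each
bounded face select its side of the edge of this tree leading towards the
outer face. The selected sides leave two angles uncovered at each inner
vertex of $P_0$, and one at $b$. We form disjoint {\em groups} of angles:
\begin{itemize}
\item Each inner vertex $v$ of degree at least three has a group made of
its two uncovered angles and a third angle at $v$. Let $v'$ follow $v$ on
$P_0$. If exactly one of the two angles at $v$ next to $vv'$ is uncovered,
we take the other one as the third angle.
\item One last group consists of all the angles at inner vertices of degree
two, together with two angles at $b$, including the uncovered one.
\end{itemize}
Then:
\begin{quote}
$(*)$ Every edge other than $a_0a$ has an end at which the two angles next
to it belong to the same group.
\end{quote}
For an edge outside $P_0$, this follows from the first paragraph. For an
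edge $vv'$ of $P_0$, it holds at $v$ unless both angles there are covered.
In that case both angles at $v'$ are uncovered, since otherwise some face
would have selected a second edge joining $v$ and $v'$. So it holds
at $v'$.

For each group, the subsets omitting exactly one angle form an even family.
Our selection gives a partition of $\Omega$ with one member from the family
of each bounded face and of each group. Lemma~\ref{rooms} provides a second
partition. In it, each bounded face again selects a side, and the covered
angles are those outside the groups together with exactly one angle of each
group. By $(*)$, no edge is selected twice.

Let $P$ be the spanning subgraph formed by the edges which are not
selected. The degree of a vertex in $P$ is its number of uncovered angles.
So $P$ consists of a path from $a_0$ to a vertex $s$ of the last group, and
possibly of some circuits. An innermost such circuit has no vertex inside
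it, because $a_0$ is on the outer face. If it has $k$ edges inside, it
encloses $k+1$ faces, which select distinct edges among these $k$. This is
impossible, so $P$ is a Hamilton path.

Finally $P\neq P_0$, since a rooted tree has only one way of matching its
non-root vertices to incident edges. Thus $P-a_0$ is the required path.
\endpf

Let now $C$ be a longest circuit of $G$, and suppose that each of its
vertices has a neighbour outside $C$. Every $N(i)$ has at least two
vertices. If $w\in V(C)$, let $z=w$. If $w\in V(H_j)$, let $z$ be any
vertex of $N(j)$. Call an index $i$ {\em active} if $z\notin N(i)$.

Partition the union of the active sets $N(i)$ into possibly empty sets
$S_i\subseteq N(i)$, with $i$ active. The cycle-plus-triangles theorem of
Fleischner and Stiebitz~\cite{FS92} implies that, from disjoint triples of
vertices of a circuit, one can pick one vertex each with no two
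consecutive. As in~\cite{Tho97}, we use it to choose a centre $c_i$ in each
nonempty $S_i$ so that the centres of the sets with $|S_i|\geq3$ are
pairwise nonconsecutive.

Let $F$ be obtained from $C$ by adding the following chords with label $i$:
\begin{itemize}
\item If $|S_i|\geq2$, we join $c_i$ to the other vertices of $S_i$.
\item If $|S_i|=1$, we join $c_i$ to one other vertex of $N(i)$.
\end{itemize}
A chord which arises twice keeps only one label. Contracting each $H_i$
concerned into $c_i$ shows that $F-z$ is a minor of $G-w$, so it has no
$K_{3,3}$ minor.

A path or circuit of $F$ uses at most two chords with label $i$, and it can
be {\em lifted} to $G$. If it uses one, we replace that chord by a path
through $H_i$, and gain at least one vertex. If it uses two, say $uc_i$ and
$c_iu'$, we replace $uc_iu'$ by a path through $H_i$, and the length does
not decrease.

The following step is Thomassen's~\cite{Tho97}. It rests on Thomason's
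lollipop method~\cite{Tho78}.

\begin{lemma}\label{unique}
The only Hamilton circuit of $F$ is $C$.
\end{lemma}

\pf
Let $D\neq C$ be a Hamilton circuit with as few chords of $C$ as possible.
Its lift is not longer than $C$, so every label which it uses is used
twice. The centres with these labels form a set $Z$ of pairwise
nonconsecutive vertices. The circuit $D$ uses $2|Z|$ chords, each with
exactly one end in $Z$, and so it omits exactly the $2|Z|$ edges of $C$
at~$Z$.

Call the $|Z|$ paths of $C-Z$ segments. In $C\cup D$, split each one-vertex
segment into an edge, giving each end one edge of $C$ and one chord. Now
every end of a segment has exactly two neighbours in $Z$. Fix $z_0\in Z$
and an edge $e$ of $C$ at $z_0$. Consider the Hamilton paths which start at
$z_0$ with $e$ and contain all segments. Such a path alternates between $Z$
and the segments, so its last vertex $v$ is an end of a segment. For each
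neighbour $y\in Z\setminus\{z_0\}$ of $v$, adding $vy$ and deleting the
edge after $y$ gives another such path.

This exchange is reversible, so it defines a graph on these paths. A path
has odd degree exactly when its last vertex is adjacent to $z_0$. Hence an
even number of Hamilton circuits contain $e$ and all segments. One of them
is $C$, and any other uses fewer chords than $D$, a contradiction.
\endpf

No $N(i)$ contains both $z$ and $z^-$, so $z^-$ lies in an active set and
has degree at least two in $F-z$. Apply Lemma~\ref{path} to $F-z$ and the
path $C-z$ from $z^+$ to $z^-$. It gives another Hamilton path $P$, from
$z^+$ to some vertex $s$.

By Lemma~\ref{unique}, $s\neq z^-$. So $s$ has degree two and lies in no
active set. Hence $s$ and $z$ both belong to some $N(j)$ with $j$ not
active. The lift of $P$, a path from $s$ to $z$ through $H_j$ and the edge
$zz^+$ form a circuit longer than $C$. This contradiction proves the
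theorem.
\endpf

\noindent {\bf Proof of Theorem~\ref{conn} :}

We first show how to obtain circuits at least as long as a given one. The
argument is a linear algebra counterpart of the parity theorem of Cameron
and Thomassen~\cite{CT20} on circuits through all vertices of odd degree.

Let $C$ be a chordless circuit of a connected graph $G$, and put
$T=V(G)\setminus V(C)$. Suppose that we are given:
\begin{itemize}
\item a nonempty set $A$ of pairwise nonconsecutive vertices of $C$, the
{\em roots};
\item for each $t\in T$, a path $W_t$ in $G-E(C)$ from $t$ to a root, its
{\em route};
\item for each $v\in B=V(C)\setminus A$, a neighbour $t(v)\in T$.
\end{itemize}
Adding edge sets modulo two, put $W_v=\{vt(v)\}+W_{t(v)}$ for $v\in B$,
$W_v=\emptyset$ for $v\in A$, and $W_{uv}=\{uv\}+W_u+W_v$ for $uv\in E(C)$.
Only roots can have odd degree in $W_{uv}$.

For a circuit $D$, we define a square matrix $M_D$ over $\mathbb F_2$. Its
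rows are indexed by $E(C)\cup T$. Its columns are indexed by the edges of
$D$ and the vertices outside $D$. In row $j$, the entry of an edge tells
whether it lies in $W_j$, and the entry of a vertex is its degree in $W_j$
modulo two. We call $D$ {\em regular} if $M_D$ is invertible.

\begin{lemma}\label{det}
\begin{description}
\item[i)] Every edge lies in an even number of regular circuits.
\item[ii)] The circuit $C$ is regular.
\item[iii)] A regular circuit $D\neq C$ is at least as long as $C$. If the
lengths are equal, then $Z=V(C)\setminus V(D)$ is a nonempty set of roots,
$D$ omits exactly the edges of $C$ at $Z$, and no edge of $D$ has both ends
in $T$.
\end{description}
\end{lemma}

\pf
\begin{description}
\item[i)] In $\Lambda(E(G))$, put $d_v=\sum_{f\ni v}x_f$. Let $S$ be a
nonempty set of vertices. The coefficient of $x^Y$ in
$\prod_{v\notin S}d_v$ counts the orientations of $Y$ with outdegree zero
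on $S$ and one elsewhere. Orientations with a directed circuit cancel in
pairs by reversal. What remains is the sum over the spanning forests with
exactly one vertex of $S$ in each tree.

Hence $q_D=x^{E(D)}\prod_{v\notin V(D)}d_v$ is the sum over the connected
spanning subgraphs whose only circuit is $D$. For a root $a$, the product
$\prod_{v\neq a}d_v$ is the sum over the spanning trees. So, for every
edge $e$,
$$\sum_{D\ni e}q_D=x_e\prod_{v\neq a}d_v.$$
Apply the homomorphism to $\Lambda(E(C)\cup T)$ which sends $x_f$ to
$\sum_{j:f\in W_j}x_j$. It is well defined because linear forms have square
zero. It sends $q_D$ to $\det M_D$ times the product of all generators. It
sends $d_v$ to zero for $v\in B$, and so it annihilates the right hand
side.

\item[ii)] $M_C$ is the identity matrix.

\item[iii)] A vertex of $B$ outside $D$ would give a zero column, so
$Z\subseteq A$. If $D$ omits $g$ edges of $C$, then $g\geq2|Z|$. The
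vertices of $C$ cut $D$ into $|C|-|Z|$ paths. Of these, $|C|-g$ are edges
of $C$, and the other $g-|Z|$ pass through $T$. Thus
$|D|\geq|C|+g-2|Z|\geq|C|$. Equality requires that $g=2|Z|$ and that each
path through $T$ has a single inner vertex. Finally $g>0$, as $D\neq C$.
\end{description}
\endpf

We shall choose the roots and routes so that the equality case of iii)
cannot occur. One more lemma is needed.

\begin{lemma}\label{half}
Suppose that we are given $n$ disjoint pairs, and a set $L(u)\subseteq T$
for each of their elements $u$. One can keep one element of each pair,
discard the other, and give distinct representatives $s(u)\in L(u)$ to some
of the kept elements, with the following property. For every other kept
element $u$, the set $L(u)$ lies in one component of the graph on $T$
obtained by making $L(u')$ a clique for each discarded $u'$.
\end{lemma}

\pf
For the $j$th pair $\{u,u'\}$, let $E_j$ consist of the edges of the
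complete graphs on $L(u)$ and on $L(u')$. Choose distinct edges
$e_j\in E_j$ forming a forest, for as many indices $j$ as possible. By the
defect form of Rado's theorem~\cite{Per69}, their number is
$\mathrm{rank}\bigl(\bigcup_{j\in Y}E_j\bigr)+n-|Y|$ for some set $Y$ of
indices, the rank being that of the graphic matroid. So $e_j$ exists for
every $j\notin Y$, and the edges $e_j$ with $j\in Y$ span
$\bigcup_{j\in Y}E_j$.

For $j\notin Y$, keep an element $u$ with $e_j\subseteq L(u)$. The edges of
a forest can be represented by distinct ends, and this gives $s(u)$. For
$j\in Y$, discard an element $u'$ with $e_j\subseteq L(u')$, or either
element if $e_j$ does not exist.
\endpf

Let now $C$ be a longest circuit of a $200$-connected graph $G$, and
suppose that each of its vertices has at least $161$ neighbours in $T$.
Each $N(i)$ is a proper subset of $V(C)$, so it separates $G$ and has at
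least $200$ vertices. We use the connectivity for nothing else, and we
delete all chords of $C$.

\medskip

\noindent{\em Candidates for the roots.}
Take a maximal family of disjoint sets $R_1,\ldots,R_m$ of size $160$, each
contained in some $N(i)$, and let $V_0$ be their union. We shrink each
$R_j$ in three steps, leaving $V_0$ unchanged.

\begin{itemize}
\item Split each $R_j$ into $32$ sets of five, and associate to each vertex
$z$ the triple $\{z^-,z,z^+\}$. By a theorem of Aharoni and
Haxell~\cite{AH00}, families of sets have pairwise disjoint representatives
if the union of any $k$ of the families contains disjoint sets which cannot
all be met by fewer than $k$ members of that union. Among any $5k$ of our
vertices, take every fifth one along $C$. This gives $k$ disjoint triples,
and no triple meets two of them. So we can keep $32$ vertices in each
$R_j$, with all kept vertices at distance at least three on $C$.

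\item Pair the vertices within each $R_j$, let $L(z^-)$ be the set of
neighbours of $z^-$ in $T$, and apply Lemma~\ref{half} to the corresponding
pairs of predecessors. Keep $z$ when $z^-$ is kept. Then pair the remaining
vertices within each $R_j$ and do the same with the successors. Here
$L(z^+)$ is the set of neighbours of $z^+$ in $T$, without $s(z^-)$ if this
is defined. Eight vertices remain in each $R_j$.

\item Join two remaining vertices $y$ and $z$ if $s(y^-)=s(z^+)$. This
graph has no loop and has maximum degree at most two. By Haxell's
theorem~\cite{Hax01}, disjoint sets of size $2\Delta$ in a graph of maximum
degree at most $\Delta$ have an independent transversal. Splitting each
$R_j$ into two sets of four, we keep two of its vertices, with no two kept
vertices joined.
\end{itemize}

From now on $|R_j|=2$, and the vertices of the sets $R_j$ are the
{\em candidates}. Let $X$ be the set of their neighbours on $C$. It
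contains no candidate, and each $v\in X$ is next to exactly one candidate.
If that candidate is in $R_j$, we put $o(v)=j$. Each value of $o$ is taken
four times. The representatives $s(v)$, $v\in X$, which are defined are
distinct.

\medskip

\noindent{\em Clusters.}
A {\em cluster} is a component of $(G-E(C))-X$. For $v\in X$, let $Q(v)$ be
the cluster containing $s(v)$ if this is defined. Otherwise let $Q(v)$ be
the cluster containing all of $L(v)$. It exists by Lemma~\ref{half},
because the elements discarded there are not in $X$. Note that
$|L(v)|\geq160$.

A cluster is {\em anchored} if it contains one of the sets $R_j$. For such
a cluster $Q$ we fix one such index $j=r(Q)$ and put $I(Q)=\{j\}$.

Any other cluster $Q$ is {\em loose}. It contains some $H_i$. By
maximality, at least $41$ vertices of $N(i)$ lie in $V_0$. Each vertex $h$
of $V_0$ has a neighbour in $T$ belonging to an anchored cluster; fix such
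a cluster $Q'(h)$. As $Q$ is loose, these $41$ vertices all lie in $X$.
Choose $20$ of them which are next to distinct candidates, and call them
the {\em gates} of $Q$. Let $I(Q)$ be the set of the indices $r(Q'(h))$ of
its gates $h$.

For a gate $h$, put
$$K(h)=\{o(h),\,r(Q'(h))\}\cup I(Q(h)).$$
Let $J(Q)$ be the union of the sets $K(h)$ over the gates of $Q$, which is
empty if $Q$ is anchored. Thus $|I(Q)|\leq20$ and $|J(Q)|\leq440$.

\medskip

\noindent{\em Ordering the indices.}
We can renumber $R_1,\ldots,R_m$ so that, for every $j$,
\begin{align}
|\{v\in X:\ o(v)\leq j,\ j\in I(Q(v))\}|&\leq160,\label{one}\\
|\{v\in X:\ o(v)\leq j,\ j\in J(Q(v))\}|&\leq3520.\label{two}
\end{align}
Indeed, let $Y$ be a nonempty set of indices, and replace the condition
$o(v)\leq j$ by $o(v)\in Y$. The two counts have averages at most $80$ and
$1760$ over $j\in Y$. Each exceeds twice this bound for fewer than half of
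the indices, so some $j\in Y$ satisfies both inequalities. Put it last and
continue with $Y\setminus\{j\}$.

Call $v\in X$ {\em early} if $o(v)\leq\max I(Q(v))$. By (\ref{one}), each
cluster is $Q(v)$ for at most $160$ early vertices $v$. Put $t(v)=s(v)$
when this is defined, and choose $t(v)\in L(v)$ greedily for the other
vertices of $X$, so that
\begin{equation}\label{distinct}
\text{distinct early vertices $v$ have distinct $t(v)$.}
\end{equation}
For $v\in V(C)\setminus X$, let $t(v)$ be any neighbour in $T$.

\medskip

\noindent{\em Roots and routes.}
A gate $h$ of $Q$ is {\em safe} for $Q$ if $o(v)>\max K(h)$ for all
$v\in X$ with $Q(v)=Q$. A loose cluster with no safe gate is {\em exposed}.
By (\ref{two}) with $j=\max K(h)$, a vertex $h$ is a gate of at most $3520$
exposed clusters.

Choose a root $z_j$ in each $R_j$, uniformly and independently. For an
exposed cluster, consider the event that all its gates are next to roots on
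$C$. It has probability at most $2^{-20}$. It shares a random choice with
at most $20\cdot4\cdot3520=281600$ such events, itself included. Since
$\mathrm{e}\cdot281600<2^{20}$, the symmetric Lov\'asz local
lemma~\cite{AS16} gives a choice for which none of these events occurs. Fix
it, and let $A=\{z_1,\ldots,z_m\}$.

Every loose cluster $Q$ now has a gate $h$ which is safe or is next to no
root. Call one such gate the {\em exit} of $Q$, and put $r(Q)=r(Q'(h))$.
For $t\in T$ in a cluster $Q$, put $r(t)=r(Q)$ and choose the route $W_t$
as follows:
\begin{itemize}
\item If $Q$ is anchored, it runs inside $Q$ to $z_{r(t)}$.
\item If $Q$ is loose, it runs inside $Q$ to a neighbour of the exit $h$,
through $h$, and then inside $Q'(h)$ to $z_{r(t)}$.
\end{itemize}
The only vertex of $X$ which can lie on $W_t$ is the exit of $Q$.

\medskip

\noindent{\em The contradiction.}
By Lemma~\ref{det}, there is a regular circuit $D\neq C$. As $C$ is
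longest, the equality case of iii) holds. Let $Z$ be as there, let
$X_Z\subseteq X$ be the set of neighbours of $Z$ on $C$, and let
$U=V(D)\cap T$. Each $v\in X_Z$ has exactly one neighbour $\tau(v)\in U$ on
$D$, and each vertex of $U$ is $\tau(v)$ for exactly two vertices $v$.

In $M_D$, the column of an edge of $C\cap D$, or of a vertex of
$T\setminus U$, has its only nonzero entry in the row of the same name.
Deleting these rows and columns leaves an invertible matrix $M$. It has a
row for each $t\in U$. It also has a row for each $v\in X_Z$, given by the
edge set $\{vz_{o(v)}\}+\{vt(v)\}+W_{t(v)}$. Its columns are the vertices
of $Z$ and the edges $v\tau(v)$. We say that the routes $W_t$, $t\in U$,
and $W_{t(v)}$, $v\in X_Z$, {\em occur} in $M$.

Let $\ell$ be the largest index with $z_\ell\in Z$, so that
$o(v)\leq\ell$ on $X_Z$. Call $h\in X_Z$ {\em busy} if it is the exit of
$Q(v)$ for some $v\in X_Z$. Such an exit is next to a root, so it is safe.
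Therefore
\begin{equation}\label{busy}
o(h),\ r(Q'(h))\ \text{and}\ r(Q(h))\ \text{are less than $\ell$ when $h$
is busy.}
\end{equation}

We claim that a vertex $h\in X_Z$ lying on a route which occurs in $M$ is
busy. For the routes $W_{t(v)}$ this is the definition. Suppose that $h$
lies on $W_t$ with $t\in U$. Then $t$ is in a loose cluster $Q$ with exit
$h$. Take $v\neq h$ with $\tau(v)=t$. The edge $vt$ lies on no route,
because routes have edges between $Q$ and $X$ only at $h$. Its column is
not zero, so $t=t(v)$. Hence $Q=Q(v)$, which proves the claim.

Looking at the nonzero column of $v\tau(v)$, we obtain two facts for
$v\in X_Z$:
\begin{description}
\item[a)] If $v$ is not busy, then $\tau(v)=t(v)$, and this column vanishes
outside the row of $v$.
\item[b)] If $\tau(v)\neq t(v)$, then $v$ is busy and $v\tau(v)$ lies on a
route through $v$. So $r(\tau(v))=r(Q'(v))<\ell$ by (\ref{busy}).
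\end{description}

No $t\in U$ has $r(t)=\ell$. Otherwise, by b), its two neighbours $v$ and
$v'$ on $D$ would satisfy $t(v)=t(v')=t$. Both would be early, against
(\ref{distinct}). No $v\in X_Z$ has $r(t(v))=\ell$ either. Indeed, such a
vertex is not busy by (\ref{busy}), so $t(v)\in U$ by a).

Thus no route occurring in $M$ ends at $z_\ell$, and the column of $z_\ell$
vanishes outside the rows of $z_\ell^-$ and $z_\ell^+$. These two vertices
are not busy, by (\ref{busy}). By a), the columns of
$z_\ell^-\tau(z_\ell^-)$ and $z_\ell^+\tau(z_\ell^+)$ also vanish outside
these two rows. Three columns supported on two rows are dependent, so $M$
is not invertible. This contradiction proves the theorem.
\endpf

We end with two remarks.

\begin{itemize}
\item Let $C$ be a chordless longest circuit of an arbitrary $3$-connected
graph. Each component of $G-E(C)$ contains three vertices of $C$, so the
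Fleischner--Stiebitz theorem provides pairwise nonconsecutive roots, one in
each component. By Lemma~\ref{det}, $C$ is then a sum modulo two of other
longest circuits. What is missing for Conjecture~\ref{conj} is a way to
rule out the equality case of iii) with so few vertices to choose the roots
from. We have not tried to optimize the constant $200$.

\item The proof of Theorem~\ref{main} does not use~\cite{Bir08}. The arXiv
version of that paper derives a $K_{3,3}$ minor from four properties:
each $N(i)$ has at least three vertices, these sets cover $C$, none
contains two consecutive vertices, and there are no distinct $u,v\in N(i)$
with $u^+,v^+\in N(j)$. These properties alone do not force such a minor.
On the circuit $1,2,\ldots,24$, they hold for the eight sets
$$\{1,5,22\},\ \{6,8,21\},\ \{9,18,20\},\ \{10,13,17\},$$
$$\{2,15,24\},\ \{3,12,14\},\ \{4,7,11\},\ \{16,19,23\},$$
and the first four can be drawn inside the circuit and the last four
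outside. Theorem~\ref{main} confirms that the statement in~\cite{Bir08} is
correct.
\end{itemize}

\end{document}
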